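\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hS}{\widehat{\Sigma}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[Stable minimal surfaces in $L(6,1)$]{Stable Minimal Surfaces and the
Least Area of a Nonorientable Surface in the Lens Space $L(6,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
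We consider a conjecture of Kazaras and Sweeney on the least area of a
nonorientable surface in the round lens space $L(6,1)$. For closed embedded
stable minimal surfaces in $L(2k,1)$ we prove a genus bound, which for $k=3$
leaves only nonorientable genus three. We then show that the hyperelliptic
involution of the oriented double cover comes from an ambient isometry, and
that the surface is transverse to a circle action away from one closed geodesic.

It follows that the quotient of Lawson's genus four surface $\xi_{2,2}$ is, up
to isometry, the only closed embedded stable minimal surface in $L(6,1)$. In
particular it is the unique nonorientable surface of least area, which proves
the conjecture. We also show that for $k\ge12$ the quotient of $\xi_{k-1,k-1}$
does not minimize area in $L(2k,1)$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Every nonzero class in the second mod $2$ homology of a closed Riemannian
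three-manifold contains a smooth surface of least area, but this surface can
seldom be identified. When it is nonorientable it cannot be calibrated, and
neither its genus nor its symmetries are known in advance. Bray, Brendle,
Eichmair and Neves \cite{BBEN} proved that a least area projective plane has
area at most $2\pi$ when the scalar curvature is at least $6$. Kazaras and
Sweeney \cite{KS} obtained a version of this estimate on $\Sph^1\times\RP^3$
under a lower bound on biRicci curvature. In discussing manifolds that only map
to this model with odd degree, they pointed to the lens space $L(6,1)$. It has a
degree one map to $\RP^3$ and contains no projective plane, and its least
nonorientable area was unknown even for the round metric. They proposed the
following answer \cite[Section 1, footnote 1]{KS}.

\begin{conjecture}[Kazaras--Sweeney]\label{conj}
In the round $L(6,1)$, the quotient of the genus four Lawson surface $\xi_{2,2}$
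has the least area among closed embedded nonorientable surfaces.
\end{conjecture}

The two smaller cases are understood. Ohnita \cite{Ohnita} and Ross \cite{Ross}
showed that the totally geodesic projective plane is the only closed stable
minimal surface in $\RP^3=L(2,1)$. In $L(4,1)$ the minimizer is the Klein bottle
covered by the Clifford torus, as noted in \cite{KS}; this follows from the
solution of the Willmore conjecture by Marques and Neves \cite{MN}. Bredon and
Wood \cite{BW} proved that the least genus of a nonorientable surface in
$L(2k,1)$ is $k$. Thus $L(6,1)$ is the first of these spaces in which the
minimizer must have negative Euler characteristic. One-sided stable surfaces in
flat three-manifolds were studied by Ros \cite{Ros}.

Lawson's surfaces have been characterized under assumptions on both genus and
symmetry. Kapouleas and Wiygul \cite{KW} proved that a closed embedded minimal
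surface with the genus and the symmetries of $\xi_{m,l}$ is congruent to it.
Kusner, L\"u and Wang \cite{KLW} proved that $\xi_{m,l}$ minimizes the Willmore
energy among surfaces with its genus and its orientation-preserving symmetries.
These results do not apply to Conjecture \ref{conj}, where the genus is
arbitrary and the only given symmetry is a free action of $\Z_6$.

In this paper we prove the conjecture by classifying the stable surfaces. For
an integer $k\ge2$ we write
\begin{equation}
L(2k,1)=\Sph^3/\langle\zeta\rangle,\qquad \Sph^3\subset\CC^2,\qquad
\zeta=e^{i\pi/k},
\end{equation}
where $\Sph^3$ is the unit sphere and $\zeta$ acts by scalar multiplication. The
group $U(2)$ acts on $L(2k,1)$ by isometries. Set
\begin{equation}
\cA_k:=\inf\{\Area(\Sigma)\mid \Sigma\subset L(2k,1)
\text{ closed, embedded, nonorientable}\}.
\end{equation}
A connected closed surface in $L(2k,1)$ is one-sided if it is nonorientable, and
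separates otherwise. Hence $\cA_k$ is also the least area in the nonzero class
of $H_2(L(2k,1);\Z_2)$. By the existence and regularity theory for minimizing
cycles mod $2$ \cite{Fleming,Federer}, it is attained by a smooth embedded
stable minimal surface.

We recall Lawson's construction \cite{Lawson}. For $a,b\in\Z_{2k}$ let
\begin{equation}\label{eqn:vertices}
p_a=(\zeta^a,0),\qquad q_b=(0,\zeta^b).
\end{equation}
The geodesic quadrilateral $p_aq_bp_{a+1}q_{b+1}$ bounds a disc $D_{ab}$ of
least area, which is embedded and is unique; see \cite{KW}. The union of $2k^2$
congruent discs
\begin{equation}\label{eqn:lawson}
\xi_{k-1,k-1}=\bigcup_{a\equiv b\ (\mathrm{mod}\ 2)}D_{ab}
\end{equation}
is a closed embedded minimal surface of genus $(k-1)^2$. Since
$\zeta D_{ab}=D_{a+1,b+1}$, it descends to an embedded surface
$\Lambda_k\subset L(2k,1)$ with $\chi(\Lambda_k)=2-k$. In particular $\Lambda_3$
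has odd Euler characteristic and is nonorientable.

\medskip
The first difficulty is to control the topology of a stable surface.

\begin{theorem}[Genus bound]\label{thm:genus}
Let $k\ge2$, and let $\Sigma\subset L(2k,1)$ be a closed embedded stable minimal
surface. Then $\Sigma$ is connected and nonorientable, and
\begin{equation}\label{eqn:genus-bound}
0\le-\chi(\Sigma)<\frac{k^2+2k-6}{3}.
\end{equation}
If $k=3$, then $\chi(\Sigma)=-1$.
\end{theorem}

This is proved in Section \ref{sect:genus} by combining three families of
variations. One is due to Ross \cite{Ross}, and another is obtained by the
averaging method of Lawson and Simons \cite{LS}.

The second difficulty is to produce symmetry. Reflection arguments are not
available, since no reflection of $\Sph^3$ descends to $L(6,1)$. We use instead
that the oriented double cover of $\Sigma$ has genus two, and so has a
hyperelliptic involution.

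\begin{theorem}[Great circles and transversality]\label{thm:circles}
Let $S\subset\Sph^3$ be the preimage of a closed embedded stable minimal surface
in $L(6,1)$. After a unitary change of coordinates, the following hold.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*,itemsep=2pt]
\item The surface $S$ contains the union of three great circles
\begin{equation}\label{eqn:Gamma}
\Gamma=\{(z_1,z_2)\in\Sph^3\mid z_1^3=\bar z_2^{\,3}\}.
\end{equation}
\item The normal component along $S$ of the Killing field $V=(iz_1,-iz_2)$
vanishes exactly on $\Gamma$, and changes sign across $\Gamma$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sect:symmetry}. Its main step shows that the
hyperelliptic involution is an isometry. For this we adapt an argument of
Montiel and Ros \cite{MR} on immersions by first eigenfunctions, with the Gauss
map in place of the immersion.

Theorem \ref{thm:circles} turns the problem into a scalar equation over a
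sphere with three punctures. A comparison principle for that equation gives our
main result, proved in Section \ref{sect:uniqueness}.

\begin{theorem}[Classification and least area]\label{thm:main}
The surface $\Lambda_3=\xi_{2,2}/\Z_6$ is stable, and every closed embedded
stable minimal surface in $L(6,1)$ is its image under an element of $U(2)$.
Every closed embedded nonorientable surface $\Sigma\subset L(6,1)$ satisfies
\begin{equation}
\Area(\Sigma)\ge\tfrac16\Area(\xi_{2,2}),
\end{equation}
with equality exactly for these images.
\end{theorem}

Thus Conjecture \ref{conj} holds. Since the great sphere and the Clifford torus
are $\xi_{0,0}$ and $\xi_{1,1}$, one might expect $\Lambda_k$ to minimize for
every $k$. The last section shows that it does not.

\begin{theorem}[Lens spaces of large order]\label{thm:large}
For every $k\ge2$,
\begin{equation}\label{eqn:large}
\pi\le\cA_k\le\pi\left(1+\frac{\arsinh\sqrt{k-1}}{\sqrt{k(k-1)}}\right),
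\qquad
\Area(\Lambda_k)\ge(4-2\sqrt2)\pi.
\end{equation}
In particular $\cA_k\to\pi$, and $\cA_k<\Area(\Lambda_k)$ for all $k\ge12$.
\end{theorem}

We do not identify the minimizer for any $k\ge4$.

\medskip
\noindent{\bf Organization of the paper.}
Section \ref{sect:genus} contains the area and genus bounds. In Section
\ref{sect:symmetry} we extend the hyperelliptic involution to $\Sph^3$ and locate
the three great circles. Section \ref{sect:uniqueness} proves uniqueness and
identifies the surface with Lawson's. Section \ref{sect:large} treats large $k$.

\section{Area and genus bounds for stable surfaces}\label{sect:genus}

Throughout this section $k\ge2$, the surface $\Sigma\subset L(2k,1)$ is closed,
embedded, minimal and stable, and $S\subset\Sph^3$ is its preimage. We write
$\langle\cdot,\cdot\rangle$ for the real inner product on $\CC^2$. Section
\ref{subsect:stability} expresses stability in terms of functions on $S$, and
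Section \ref{subsect:genus} proves Theorem \ref{thm:genus}.

\subsection{First consequences of stability}\label{subsect:stability}

We start with the topology.

\begin{lemma}\label{lem:topology}
The surface $S$ is connected, and $\zeta$ exchanges the two components of
$\Sph^3\setminus S$. The surface $\Sigma$ is nonorientable and
$\chi(\Sigma)\le0$. If $k=3$, then $\chi(\Sigma)$ is odd.
\end{lemma}

\begin{proof}
Any two closed minimal surfaces in $\Sph^3$ meet \cite{Frankel}, so $S$ is
connected. A closed two-sided minimal surface is unstable in positive Ricci
curvature. Hence $\Sigma$ is one-sided, so it is nonorientable and $\zeta$
exchanges the sides of $S$. From $2k\chi(\Sigma)=\chi(S)\le2$ we get
$\chi(\Sigma)\le0$.

Let $k=3$, and let $x\in H^1(L(6,1);\Z_2)$ be dual to $\Sigma$. It restricts to
$w_1(\Sigma)\ne0$, so modulo $2$ we have
$\chi(\Sigma)\equiv w_1^2[\Sigma]=x^3[L(6,1)]$. Under the threefold covering
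$\RP^3\to L(6,1)$ the class $x$ pulls back to the generator, whose cube is
nonzero. Thus $\chi(\Sigma)$ is odd.
\end{proof}

Let $\nu$ be a unit normal of $S$, and let $g$ and $A$ be the first and second
fundamental forms. By Lemma \ref{lem:topology}, $\nu(\zeta z)=-\zeta\nu(z)$. Let
\begin{equation}
\varpi:S\longrightarrow\hS:=S/\langle\zeta^2\rangle
\end{equation}
be the quotient map. Then $\hS$ is the oriented double cover of $\Sigma$, and
both $g$ and $A$ descend to it. The map $\zeta$ induces an antiholomorphic
involution $\tau$ of $\hS$ without fixed points.

Call a real or vector valued function $\phi$ on $S$ \emph{odd} if
$\phi(\zeta z)=-\phi(z)$. Equivalently, $\phi$ is a function on $\hS$ with
$\phi\circ\tau=-\phi$. Real odd functions correspond to normal fields along
$\Sigma$. Stability therefore says that
\begin{equation}\label{eqn:stability}
Q(\phi):=\int_\Sigma\bigl(|\nabla\phi|^2-W|\phi|^2\bigr)\ge0,
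\qquad W:=2+|A|^2,
\end{equation}
for every odd Lipschitz function $\phi$. The Gauss curvature is $1-|A|^2/2$, so
the Gauss--Bonnet formula gives
\begin{equation}\label{eqn:GB}
\int_\Sigma W=4\Area(\Sigma)-4\pi\chi(\Sigma).
\end{equation}

\begin{lemma}\label{lem:equality}
If $\phi$ is odd and Lipschitz and $Q(\phi)=0$, then $\phi$ is smooth and
$\Delta\phi+W\phi=0$. If also $|\phi|\equiv1$, then $|\nabla\phi|^2=W$.
\end{lemma}

\begin{proof}
Each component of $\phi$ minimizes $Q$, so it satisfies the equation weakly
against odd test functions on $\hS$. Against $\tau$-invariant test functions it
does so by symmetry. Elliptic regularity gives the first claim. For the second,
take the inner product of the equation with $\phi$ and use $\Delta|\phi|^2=0$.
\end{proof}

\subsection{The genus estimate}\label{subsect:genus}

We use the following theorem of Ross \cite{Ross}. If a closed Riemann surface of
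genus $\gamma$ has an antiholomorphic involution $\tau$ without fixed points,
then it has a holomorphic map $F$ to $\Sph^2\subset\R^3$ of degree at most
$\gamma+1$ with $F\circ\tau=-F$. The next lemma is the argument he applied in
$\RP^3$.

\begin{lemma}\label{lem:area}
$\Area(\Sigma)<2\pi$.
\end{lemma}

\begin{proof}
The genus of $\hS$ is $1-\chi(\Sigma)\ge1$. Ross's map on $\hS$ satisfies
\begin{equation}
\int_\Sigma|\nabla F|^2=4\pi\deg F\le8\pi-4\pi\chi(\Sigma).
\end{equation}
By \eqref{eqn:stability} and \eqref{eqn:GB},
$0\le Q(F)\le8\pi-4\Area(\Sigma)$. If $\Area(\Sigma)=2\pi$, then
$|\nabla F|^2=W>0$ by Lemma \ref{lem:equality}. So $F$ is an unbranched covering
of $\Sph^2$, which is impossible in positive genus.
\end{proof}

The other two estimates involve the normal component of the Hopf field,
\begin{equation}
f:=\langle iz,\nu\rangle.
\end{equation}
Let $B_1,B_2,B_3$ be the Pauli matrices. For a unit vector $u\in\CC^2$, the
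vectors $iu,B_1u,B_2u,B_3u$ form a real orthonormal basis. For real orthonormal
$u,v$ one has
\begin{equation}\label{eqn:pauli}
\sum_{a}\langle B_au,v\rangle^2=1-\langle iu,v\rangle^2,\qquad
\sum_{a}\langle B_au,u\rangle\langle B_av,v\rangle=2\langle iu,v\rangle^2-1,
\end{equation}
and $\sum_a\langle B_au,u\rangle^2=1$. By unitary invariance it suffices to check
these identities for $u=(1,0)$.

\begin{lemma}\label{lem:angle}
$\displaystyle\int_\Sigma f^2\ge\frac13\Area(\Sigma)$.
\end{lemma}

\begin{proof}
For $B\in\{B_1,B_2,B_3\}$, the field $X=Bz-\langle Bz,z\rangle z$ descends to
$L(2k,1)$. Let $e_1,e_2$ be a local orthonormal frame of $S$, let $D$ be the
connection of $\Sph^3$, and put $M_{jl}=\langle D_{e_j}X,e_l\rangle$ for
$j,l\in\{1,2\}$. The second variation formula for a closed minimal surface gives
\begin{equation}
Q(\langle X,\nu\rangle)=\int_\Sigma\Bigl(\sum_{j}\langle D_{e_j}X,\nu\rangle^2
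+2\det M-\sum_j\bigl(|X|^2-\langle X,e_j\rangle^2\bigr)\Bigr).
\end{equation}
Set $e_0=z$, $e_3=\nu$ and $b_{jl}=\langle Be_j,e_l\rangle$. Since
$\langle D_{e_j}X,e_l\rangle=b_{jl}-b_{00}\delta_{jl}$ for $j,l\ge1$, the
integrand is
\begin{equation}\label{eqn:integrand}
b_{13}^2+b_{23}^2-b_{01}^2-b_{02}^2-2b_{03}^2
+2\bigl[(b_{11}-b_{00})(b_{22}-b_{00})-b_{12}^2\bigr].
\end{equation}
The matrix $J_{jl}=\langle ie_j,e_l\rangle$ is skew-symmetric, and its rows have
unit length. Hence
\begin{equation}
J_{03}^2=J_{12}^2=f^2,\qquad J_{01}^2+J_{02}^2=J_{13}^2+J_{23}^2=1-f^2.
\end{equation}
Sum \eqref{eqn:integrand} over the three choices of $B$, using
\eqref{eqn:pauli}. The first four terms cancel, and the fifth gives $-2(1-f^2)$.
The bracket, expanded as
$b_{11}b_{22}-b_{00}(b_{11}+b_{22})+b_{00}^2-b_{12}^2$, gives
\begin{equation}
(2f^2-1)+2f^2+1-(1-f^2)=5f^2-1.
\end{equation}
The total is $12f^2-4$, and its integral is nonnegative by stability.
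\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:genus}]
The map $\Psi(z)=z^{\otimes k}\in(\CC^2)^{\otimes k}$ has unit length, and it is
odd because $\zeta^k=-1$. For $e\in T_z\Sph^3$,
\begin{equation}\label{eqn:veronese}
|d\Psi(e)|^2=k|e|^2+k(k-1)\langle e,iz\rangle^2.
\end{equation}
Thus $|\nabla\Psi|^2=k(k+1)-k(k-1)f^2$ on $S$. From $Q(\Psi)\ge0$,
\eqref{eqn:GB} and Lemma \ref{lem:angle} we obtain
\begin{equation}
\begin{aligned}
-4\pi\chi(\Sigma)&\le(k^2+k-4)\Area(\Sigma)-k(k-1)\int_\Sigma f^2\\
&\le\tfrac23(k^2+2k-6)\Area(\Sigma).
\end{aligned}
\end{equation}
Lemmas \ref{lem:topology} and \ref{lem:area} now give \eqref{eqn:genus-bound}.
For $k=3$, the integer $-\chi(\Sigma)$ is odd and lies in $[0,3)$, so it equals
$1$.
\end{proof}

\section{The hyperelliptic symmetry}\label{sect:symmetry}

In this section $k=3$, and we keep the notation of Section \ref{sect:genus}. We
first show that the hyperelliptic involution of $\hS$ preserves both
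fundamental forms. We then study the Jacobi fields that vanish on an associated
curve. Finally we determine the corresponding isometry of $\Sph^3$.

By Theorem \ref{thm:genus}, $\hS$ has genus two and $S$ has genus four. In
particular $S$ spans $\R^4$ and has a finite isometry group. We use repeatedly
that minimal surfaces in $\Sph^3$ are real analytic, so two closed connected
embedded ones that share an open set coincide.

\subsection{The hyperelliptic involution is an isometry}

Let $\iota$ be the hyperelliptic involution of $\hS$. It is the only holomorphic
involution with six fixed points, so it commutes with $\tau$. In genus two the
holomorphic quadratic differentials are spanned by products of holomorphic
one-forms, on which $\iota$ acts by $-1$. Since $A$ is the real part of a
holomorphic quadratic differential,
\begin{equation}\label{eqn:A-invariant}
\iota^*A=A.
\end{equation}

For $Z\in\mathfrak u(2)$, the Killing field $z\mapsto Zz$ commutes with $\zeta$.
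Hence
\begin{equation}
u_Z:=\langle Zz,\nu\rangle
\end{equation}
is odd and satisfies the Jacobi equation $\Delta u_Z+Wu_Z=0$.

\begin{proposition}\label{prop:isometry}
The involution $\iota$ is an isometry of $(\hS,g)$.
\end{proposition}

\begin{proof}
Consider the Gauss map $N=(u_{iB_1},u_{iB_2},u_{iB_3})$. It is odd and $Q(N)=0$.
It has unit length, because the vectors $iB_az$ form an orthonormal basis of
$T_z\Sph^3$.

The map $N\circ\iota$ is also odd and of unit length. By conformal invariance it
has the same Dirichlet energy as $N$, so $Q(N\circ\iota)=0$. Lemma
\ref{lem:equality} gives
\begin{equation}
|\nabla(N\circ\iota)|^2=W=|\nabla N|^2.
\end{equation}
Write $\iota^*g=\lambda g$. The last identity says that
$\lambda\,(W\circ\iota)=W$. By \eqref{eqn:A-invariant} we have
$|A|^2\circ\iota=\lambda^{-2}|A|^2$. Therefore
$2\lambda+\lambda^{-1}|A|^2=2+|A|^2$, that is,
\begin{equation}
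(\lambda-1)(2\lambda-|A|^2)=0.
\end{equation}
Both factors are real analytic. A holomorphic quadratic differential in genus
two has a zero, and there the second factor is positive. Hence $\lambda\equiv1$.
\end{proof}

\subsection{A separating curve and its Jacobi fields}

Let $c\subset\hS$ be the fixed point set of $\iota\tau$.

\begin{lemma}\label{lem:curve}
The set $c$ is a smooth closed curve. Its complement is the disjoint union of
two connected open sets $\Omega$ and $\tau\Omega$, each with boundary $c$.
\end{lemma}

\begin{proof}
The map $\tau$ induces an antiholomorphic involution $\bar\tau$ of the sphere
$\hS/\iota$. Since $\tau$ has no fixed point, $\bar\tau$ fixes none of the six
branch values, and $c$ is the preimage of the fixed set of $\bar\tau$.

If $\bar\tau$ had no fixed point, then $\Sigma$ would be a double cover of
$\RP^2$ branched at exactly three points. This is impossible, because small loops
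around these points have nontrivial monodromy and sum to zero in the mod $2$
homology of the complement. So $\bar\tau$ is the reflection in a circle. Each of
the two complementary discs contains three branch values, and therefore has
connected preimage.
\end{proof}

The next lemma is Courant's nodal domain argument, applied to odd functions.

\begin{lemma}\label{lem:nodal}
Suppose that $Z\in\mathfrak u(2)$ is nonzero and that $u_Z=0$ on $c$. Then $u_Z$
is positive on one of $\Omega$, $\tau\Omega$ and negative on the other.
\end{lemma}

\begin{proof}
If $u_Z\equiv0$, the flow of $Z$ preserves $S$. It then fixes $S$ pointwise,
since the isometry group of $S$ is finite, and this forces $Z=0$. So $u_Z$ does
not vanish identically on $\Omega$.

Let $w=|u_Z|$ on $\overline\Omega$ and $w=-|u_Z|$ on $\tau\Omega$. This function
is odd and Lipschitz, and $Q(w)=Q(u_Z)=0$. By Lemma \ref{lem:equality} it is
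smooth, with $\Delta w=-Ww\le0$ on $\Omega$. The strong maximum principle gives
$w>0$ on $\Omega$. Thus $u_Z$ has a fixed sign on $\Omega$, and the opposite sign
on $\tau\Omega$.
\end{proof}

\subsection{Extension to the three-sphere}

We now realize $\iota$ by a linear map and read off the preimage of $c$.

\begin{lemma}\label{lem:extension}
There is a rotation $R\in SO(4)$ through the angle $\pi$ about a great circle
that meets $S$, such that $R$ preserves each side of $S$ and
$\varpi\circ R=\iota\circ\varpi$. The map $R$ is complex linear or antilinear,
and
\begin{equation}\label{eqn:preimage-c}
\varpi^{-1}(c)=\{z\in\Sph^3\mid \zeta^mRz=z\text{ for some }m\in\{1,3,5\}\}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $p\in S$ above a fixed point of $\iota$. Let $R$ be the identity on the
span of $p$ and $\nu(p)$, and minus the identity on $T_pS$. The local lift of
$\iota$ that fixes $p$ has differential $-1$ there. It preserves $g$ and $A$ by
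Proposition \ref{prop:isometry} and \eqref{eqn:A-invariant}. By the uniqueness
part of Bonnet's theorem, it agrees with $R$ near $p$. Analyticity gives $R(S)=S$
and $\varpi\circ R=\iota\circ\varpi$ on all of $S$. Since $R$ fixes $\nu(p)$, it
preserves each side.

The map $R\zeta R$ covers $\iota\tau\iota=\tau$. It therefore equals an odd power
of $\zeta$ on $S$, and hence on $\R^4$. It has order six, so
$R\zeta R=\zeta^{\pm1}$, which means that $Ri=\pm iR$.

A point $z\in S$ lies above $c$ exactly when $\zeta^mRz=z$ for some odd $m$. For
odd $m$ the map $\zeta^mR$ exchanges the sides of $S$, so all its fixed points in
$\Sph^3$ lie on $S$. This proves \eqref{eqn:preimage-c}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circles}]
Suppose first that $R$ is complex linear. In suitable unitary coordinates
$R=\operatorname{diag}(1,-1)$, and \eqref{eqn:preimage-c} gives
$\varpi^{-1}(c)=\{z_1=0\}$. The field $Zz=(0,iz_2)$ is tangent to this circle, so
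$u_Z=0$ on $c$. But $u_Z$ also vanishes where $S$ meets the axis $\{z_2=0\}$ of
$R$. This contradicts Lemma \ref{lem:nodal}.

Hence $R$ is an antilinear isometric involution. Such a map is complex
conjugation in some unitary basis, so any two of them are conjugate under
$U(2)$. We may therefore assume that
\begin{equation}
R(z_1,z_2)=-(\bar z_2,\bar z_1).
\end{equation}
For odd $m$, the number $\omega=-\zeta^m$ runs through the cube roots of unity,
and the fixed set of $\zeta^mR$ is the great circle $\{z_1=\omega\bar z_2\}$. Thus
$\varpi^{-1}(c)=\Gamma$, which proves (1). The field $V$ comes from
$\mathfrak u(2)$ and is tangent to $\Gamma$, so (2) follows from Lemmas
\ref{lem:curve} and \ref{lem:nodal}.
\end{proof}

\section{Uniqueness and identification with the Lawson surface}
\label{sect:uniqueness}

We show first that the conclusions of Theorem \ref{thm:circles} determine $S$ up
to the flow of $V$. This uniqueness forces further symmetries, and these place
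Lawson's quadrilaterals on $S$. A comparison of areas then completes the proof of
Theorem \ref{thm:main}.

\subsection{A comparison principle over the punctured sphere}

\begin{definition}
{\rm A closed embedded minimal surface $S\subset\Sph^3$ is \emph{admissible} if it
has genus four and satisfies (1) and (2) of Theorem \ref{thm:circles}. Its two
\emph{pages} are the subsets of $S$ on which $\langle V,\nu\rangle$ is positive
and negative, respectively.}
\end{definition}

The closure of a page is a compact smooth surface with boundary $\Gamma$.

\begin{proposition}\label{prop:unique}
Two admissible surfaces with a common point outside $\Gamma$ coincide.
\end{proposition}

The flow of $V$ is $\Phi_t(z_1,z_2)=(e^{it}z_1,e^{-it}z_2)$. Its orbits are the
fibers of a Hopf fibration $P$, which is a Riemannian submersion onto a round
sphere of area $\pi$. If $V^\flat$ is the one-form dual to $V$, then $dV^\flat$ is
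twice the pullback of the area form. The set $\Gamma$ consists of three fibers,
so $\mathcal B:=P(\Sph^3\setminus\Gamma)$ is a sphere with three punctures. The
function
\begin{equation}\label{eqn:h}
h=z_1^3-\bar z_2^{\,3}=\prod_{\omega^3=1}(z_1-\omega\bar z_2)
\end{equation}
vanishes exactly on $\Gamma$ and satisfies $h\circ\Phi_t=e^{3it}h$. Its argument
will serve as a height function.

\begin{lemma}\label{lem:page}
Let $F$ be a page of an admissible surface $S$. Then $P:F\to\mathcal B$ is a
covering with three sheets, and $\arg h$ has a bounded smooth branch on $F$.
\end{lemma}

\begin{proof}
The map $P:S\setminus\Gamma\to\mathcal B$ is a proper local diffeomorphism, hence
a covering. It has six sheets, since $\chi(S\setminus\Gamma)=-6$ and
$\chi(\mathcal B)=-1$. Each fiber enters and leaves a side of $S$ equally often,
so each page has three sheets.

Orient $F$ by $\nu$. The Jacobian of $P$ has constant sign on $F$, so Stokes'
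theorem gives
\begin{equation}
\Bigl|\int_{\partial F}V^\flat\Bigr|=\Bigl|\int_FdV^\flat\Bigr|=6\pi.
\end{equation}
Each of the three boundary circles contributes $\pm2\pi$. Hence the boundary
orientation agrees with $V$ on all three, or with $-V$ on all three.

The winding number of $z_1-\omega\bar z_2$ along a loop is the linking number of
the loop with the circle $\{z_1=\omega\bar z_2\}$, oriented by $V$, up to a sign
that does not depend on $\omega$. By \eqref{eqn:h}, the winding number of $h$ is
therefore, up to sign, the linking number with $\partial F$. This equals the
intersection number with $F$. It vanishes for a loop in $F$, since such a loop
can be pushed off $S$ along $\nu$. Thus $\arg h$ has a smooth branch on $F$.

Along $\Gamma$, the kernel of $dh$ on $T\Sph^3$ is the tangent line of $\Gamma$.
So the conormal derivative of $h$ along $\partial F$ is nowhere zero, and $h/|h|$
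extends continuously to the compact surface $\overline F$. The branch extends as
well, and hence is bounded.
\end{proof}

We finish with the flux comparison for minimal graphs, as used by Jenkins and
Serrin \cite{JS}.

\begin{proof}[Proof of Proposition \ref{prop:unique}]
Let $F_1$ and $F_2$ be the pages of the two surfaces that contain the common
point $x$. Let $Y$ be the component containing $(x,x)$ of
\begin{equation}
\{(x_1,x_2)\in F_1\times F_2\mid P(x_1)=P(x_2)\}.
\end{equation}
It is a finite covering of $\mathcal B$, and we give it the pulled back metric
$g_Y$. We regard $x_1$ and $x_2$ as minimal immersions of $Y$. By Lemma
\ref{lem:page}, there are bounded branches $\theta_j$ of $\arg h$ on $F_j$ that
agree at $x$. Define the bounded function
\begin{equation}
\delta=\tfrac13\bigl(\theta_2\circ x_2-\theta_1\circ x_1\bigr):Y\to\R.
\end{equation}
At each point of $Y$ we have $x_2=\Phi_t(x_1)$, where $e^{3it}=e^{3i\delta}$. The
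cube root of unity $e^{i(t-\delta)}$ is continuous on $Y$ and equals $1$ at
$(x,x)$. Hence $x_2=\Phi_\delta(x_1)$, and the one-forms
$\alpha_j=x_j^*V^\flat$ satisfy
\begin{equation}
\alpha_2-\alpha_1=d\delta.
\end{equation}

The metric induced by $x_j$ is $g_Y+\alpha_j\otimes\alpha_j$, with area density
$\sqrt{1+|\alpha_j|^2}$. Replacing $x_j$ by $\Phi_{s\psi}(x_j)$ replaces
$\alpha_j$ by $\alpha_j+s\,d\psi$. Minimality therefore gives
\begin{equation}\label{eqn:graph}
\int_Y\langle T(\alpha_j),d\psi\rangle=0\quad\text{for all }\psi\in C_c^\infty(Y),
\qquad T(\alpha):=\frac{\alpha}{\sqrt{1+|\alpha|^2}}.
\end{equation}
Choose a cutoff on $\mathcal B$ that vanishes within distance $\epsilon$ of the
punctures, equals $1$ beyond distance $2\epsilon$, and has gradient at most
$2/\epsilon$. Its pullback $\eta_\epsilon\ge0$ has compact support in $Y$, and
$\int_Y|d\eta_\epsilon|=O(\epsilon)$. Take $\psi=\eta_\epsilon\delta$ in
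\eqref{eqn:graph} and subtract the two equations. Since $|T|\le1$,
\begin{equation}
\int_Y\eta_\epsilon\langle T(\alpha_2)-T(\alpha_1),\alpha_2-\alpha_1\rangle
\le2\sup_Y|\delta|\int_Y|d\eta_\epsilon|\longrightarrow0.
\end{equation}
The map $T$ is the gradient of a strictly convex function. So the inner product
on the left is nonnegative, and it vanishes only where $\alpha_1=\alpha_2$. Thus
$d\delta=0$, and $\delta\equiv0$. The two surfaces agree near $x$, and hence
everywhere.
\end{proof}

\subsection{The Lawson quadrilaterals}

Let $\mathcal G\subset\Sph^3$ be the graph whose vertices are the twelve points
$p_a,q_b$ of \eqref{eqn:vertices}, with $k=3$, and whose edges are the
thirty-six minimizing arcs $p_aq_b$.

\begin{lemma}\label{lem:graph}
If an admissible surface $S$ is invariant under $\zeta$ and contains $p_0=(1,0)$,
then $\mathcal G\subset S$.
\end{lemma}

\begin{proof}
The isometries
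\begin{equation}
\rho(z_1,z_2)=(z_1,\zeta^2z_2),\qquad \kappa(z_1,z_2)=(\bar z_1,\bar z_2)
\end{equation}
preserve $\Gamma$ and send $V$ to $\pm V$, so they preserve admissibility. They
fix $p_0\notin\Gamma$. By Proposition \ref{prop:unique}, both preserve $S$.

The only $\rho$-invariant plane in $T_{p_0}\Sph^3$ is $\{0\}\times\CC$. Hence
$\nu(p_0)=\pm(i,0)$, and $\kappa$ reverses this vector. So $\kappa$ exchanges the
sides of $S$, and its fixed circle $\Sph^3\cap\R^2$ lies in $S$. This circle
contains the arcs $p_0q_0$ and $p_0q_3$. Applying powers of $\rho$ gives every
arc $p_0q_b$, and applying powers of $\zeta$ then gives every arc $p_aq_b$.
\end{proof}

\begin{lemma}\label{lem:tiling}
If a closed connected smooth embedded surface $S\subset\Sph^3$ of genus four
contains $\mathcal G$, then $\Area(S)\ge\Area(\xi_{2,2})$.
\end{lemma}

\begin{proof}
Cut $S$ along $\mathcal G$. The Euler characteristics of the pieces sum to
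\begin{equation}
\chi(S)-\chi(\mathcal G)=-6-(12-36)=18,
\end{equation}
so at least $18$ pieces are discs. Every vertex has valence six, so there are
$72$ corners in all. Each boundary curve of a piece is a closed walk without
backtracking in a simple bipartite graph, and so has at least four corners. It
follows that there are exactly $18$ pieces, each a disc with four corners.

At $p_a$ the edges have the directions $(0,\zeta^b)$. These lie in the tangent
plane of $S$, in the cyclic order given by $b$. Hence the two edges of a corner
at $p_a$ end at consecutive points $q_b,q_{b+1}$. The same holds with the roles
of $p$ and $q$ exchanged. Each disc is therefore bounded by some quadrilateral
$p_aq_bp_{a+1}q_{b+1}$, and its area is at least $\Area(D_{ab})=\Area(D_{00})$.
By \eqref{eqn:lawson}, $18\Area(D_{00})=\Area(\xi_{2,2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Sigma\subset L(6,1)$ be a closed embedded stable minimal surface, with
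preimage $S$. By Theorems \ref{thm:genus} and \ref{thm:circles}, we may assume
that $S$ is admissible after applying an element of $U(2)$. By Lemma
\ref{lem:page}, $S$ meets the orbit $\{z_2=0\}$ of $V$. After applying some
$\Phi_t\in U(2)$, we may also assume that $p_0\in S$.

By Proposition \ref{prop:unique}, at most one admissible surface passes through
$p_0$. Hence any two closed embedded stable minimal surfaces in $L(6,1)$ differ
by an element of $U(2)$. By Lemmas \ref{lem:graph} and \ref{lem:tiling}, their
common area is at least $\Area(\xi_{2,2})/6=\Area(\Lambda_3)$.

Applying this to a surface that attains $\cA_3$ gives
$\cA_3\ge\Area(\Lambda_3)$. The reverse inequality holds because $\Lambda_3$ is
embedded and nonorientable. So $\Lambda_3$ attains $\cA_3$. Every nonorientable
surface that attains $\cA_3$ is minimal and stable, and all the assertions
follow.
\end{proof}

\section{Lens spaces of large order}\label{sect:large}

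In this section we prove Theorem \ref{thm:large}. We bound the area of
$\Lambda_k$ from below by slicing with flat tori, and we compare it with the zero
set of a random polynomial.

\subsection{A lower bound for the Lawson surfaces}

\begin{lemma}\label{lem:lawson-area}
$\Area(\Lambda_k)\ge(4-2\sqrt2)\pi$ for every $k\ge2$.
\end{lemma}

\begin{proof}
The function $s=\arccos|z_1|$ is $1$-Lipschitz, and its level sets for
$0<s<\pi/2$ are flat tori. Each torus meets $\partial D_{00}$ in the corners of a
rectangle with sides $\frac\pi k\cos s$ and $\frac\pi k\sin s$. For almost every
$s$, its intersection with $D_{00}$ contains two disjoint arcs that join these
corners in pairs. The coarea formula gives
\begin{equation}
\Area(D_{00})\ge\frac{2\pi}{k}\int_0^{\pi/2}\min\{\cos s,\sin s\}\,ds
=\frac{2\pi}{k}(2-\sqrt2).
\end{equation}
By \eqref{eqn:lawson}, $\Area(\Lambda_k)=k\Area(D_{00})$.
\end{proof}

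\subsection{A random competitor}

Averaging the area of nodal sets goes back to B\'erard \cite{Berard}. We use the
Kac--Rice formula \cite[Chapter 6]{AW} in the following form. If $X$ is a smooth
centered Gaussian function of variance one on a closed three-manifold, and $0$ is
almost surely a regular value, then the expected area of $\{X=0\}$ is
$(2\pi)^{-1/2}\int\mathbb E|\nabla X|$.

\begin{proof}[Proof of Theorem \ref{thm:large}]
Each orbit of the Hopf field $iz$ generates $\pi_1(L(2k,1))$, so it meets every
surface in the nonzero mod $2$ class. The projection to the orbit space is
$1$-Lipschitz, and the orbit space has area $\pi$. Hence $\cA_k\ge\pi$.

Let $G$ be a standard Gaussian vector in the real vector space
$(\CC^2)^{\otimes k}$, and set $X(z)=\langle G,z^{\otimes k}\rangle$. Then $X$ has
variance one on $\Sph^3$. It is the real part of a homogeneous polynomial $p$ of
degree $k$, which almost surely has distinct linear factors. In that case $0$ is
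a regular value of $X$. Indeed, at a zero of $X$ with $p\ne0$ we have
$dX(iz)=-k\operatorname{Im}p\ne0$, and at a zero of $p$ the differential $dp$ maps
$T_z\Sph^3$ onto $\CC$. Since $X(\zeta z)=-X(z)$, the zero set descends to an
embedded surface $\Sigma_G$ in the nonzero class of $H_2(L(2k,1);\Z_2)$.

By \eqref{eqn:veronese}, the covariance of $\nabla X$ has eigenvalues $k^2,k,k$.
A standard Gaussian vector in $\R^3$ has mean length $2\sqrt{2/\pi}$, and its
direction is uniform and independent of its length. Hence
\begin{equation}
\mathbb E|\nabla X|=2\sqrt{\frac2\pi}\int_0^1\sqrt{k+k(k-1)t^2}\,dt.
\end{equation}
The volume of $L(2k,1)$ is $\pi^2/k$, so
\begin{equation}
\begin{aligned}
\cA_k\le\mathbb E\Area(\Sigma_G)&=\frac{2\pi}{k}\int_0^1\sqrt{k+k(k-1)t^2}\,dt\\
&=\pi\left(1+\frac{\arsinh\sqrt{k-1}}{\sqrt{k(k-1)}}\right).
\end{aligned}
\end{equation}
Together with Lemma \ref{lem:lawson-area}, this proves \eqref{eqn:large}. The
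last fraction decreases to zero as $k$ increases, because $t^{-1}\arsinh t$ is
decreasing. At $k=12$ it is less than $0.167$, while $3-2\sqrt2>0.171$. Therefore
$\cA_k<\Area(\Lambda_k)$ for all $k\ge12$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} J.-M. Aza\"is and M. Wschebor, \emph{Level Sets and Extrema of
Random Processes and Fields}, Wiley, 2009.

\bibitem{Berard} P. B\'erard, \emph{Volume des ensembles nodaux des fonctions
propres du laplacien}, S\'eminaire Bony--Sj\"ostrand--Meyer, 1984--1985.

\bibitem{BBEN} H. Bray, S. Brendle, M. Eichmair and A. Neves,
\emph{Area-minimizing projective planes in 3-manifolds}, Comm. Pure Appl. Math.
\textbf{63} (2010), 1237--1247.

\bibitem{BW} G. E. Bredon and J. W. Wood, \emph{Non-orientable surfaces in
orientable 3-manifolds}, Invent. Math. \textbf{7} (1969), 83--110.

\bibitem{Federer} H. Federer, \emph{The singular sets of area minimizing
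rectifiable currents with codimension one and of area minimizing flat chains
modulo two with arbitrary codimension}, Bull. Amer. Math. Soc. \textbf{76}
(1970), 767--771.

\bibitem{Fleming} W. H. Fleming, \emph{Flat chains over a finite coefficient
group}, Trans. Amer. Math. Soc. \textbf{121} (1966), 160--186.

\bibitem{Frankel} T. Frankel, \emph{On the fundamental group of a compact minimal
submanifold}, Ann. of Math. (2) \textbf{83} (1966), 68--73.

\bibitem{JS} H. Jenkins and J. Serrin, \emph{Variational problems of minimal
surface type II}, Arch. Rational Mech. Anal. \textbf{21} (1966), 321--342.

\bibitem{KW} N. Kapouleas and D. Wiygul, \emph{The Lawson surfaces are determined
by their symmetries and topology}, J. Reine Angew. Math. \textbf{786} (2022),
155--173.

\bibitem{KS} D. Kazaras and P. Sweeney Jr., \emph{Volumes, areas, and lengths in
$\Sph^1\times\RP^3$}, arXiv:2612.02864, 2026.

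\bibitem{KLW} R. Kusner, Y. L\"u and P. Wang, \emph{The Willmore problem for
surfaces with symmetry}, preprint, 2024.

\bibitem{Lawson} H. B. Lawson, Jr., \emph{Complete minimal surfaces in $S^3$},
Ann. of Math. (2) \textbf{92} (1970), 335--374.

\bibitem{LS} H. B. Lawson, Jr. and J. Simons, \emph{On stable currents and their
application to global problems in real and complex geometry}, Ann. of Math. (2)
\textbf{98} (1973), 427--450.

\bibitem{MN} F. C. Marques and A. Neves, \emph{Min-max theory and the Willmore
conjecture}, Ann. of Math. (2) \textbf{179} (2014), 683--782.

\bibitem{MR} S. Montiel and A. Ros, \emph{Minimal immersions of surfaces by the
first eigenfunctions and conformal area}, Invent. Math. \textbf{83} (1986),
153--166.

\bibitem{Ohnita} Y. Ohnita, \emph{Stable minimal submanifolds in compact rank one
symmetric spaces}, Tohoku Math. J. (2) \textbf{38} (1986), 199--217.

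\bibitem{Ros} A. Ros, \emph{One-sided complete stable minimal surfaces},
J. Differential Geom. \textbf{74} (2006), 69--92.

\bibitem{Ross} M. Ross, \emph{The second variation of nonorientable minimal
submanifolds}, Trans. Amer. Math. Soc. \textbf{349} (1997), 3093--3104.

\end{thebibliography}

\end{document}
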